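\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{nota}{Notation}
\newtheorem{rem}{Remark}

\newcommand{\IG}{\mathrm{IG}}
\newcommand{\G}{\mathrm{G}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\QH}{\mathrm{QH}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ra}{\rightarrow}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Cusps, heights and the quantum cohomology\\ of odd symplectic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To each point of the spectrum of the small quantum cohomology of an odd symplectic Grassmannian $\IG(k,2n+1)$ we attach a rational curve on the cubic surface $uvw=u+v+1$. For all $k\leq n$, we show that the point is reduced if and only if this curve has no cusp. We then use an estimate on heights of algebraic units to exclude cusps as soon as $n\geq\max(2k^4,k^5/12)$. Hence the small quantum cohomology is semisimple in a range where $k$ may grow like a power of $n$.
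\end{abstract}

\section*{Introduction}

Dubrovin's conjecture \cite{dubrovin} links the semisimplicity of the quantum cohomology of a Fano variety to the existence of a full exceptional collection. The \emph{big} quantum cohomology of a homogeneous space is now known to be generically semisimple \cite{LLYZ}. Semisimplicity of the \emph{small} quantum cohomology is a stronger property, which is expected to govern the shape of the collection \cite{KS}, and it is much less understood. It holds for minuscule and cominuscule spaces \cite{CMP} and fails for the symplectic Grassmannians of lines \cite{CP,CMMPS}. Even among homogeneous spaces of Picard rank one no classification is known; see \cite{HM} for recent progress.

The odd symplectic Grassmannians $\IG(k,2n+1)$, studied by Mihai \cite{mihai}, are Fano varieties with two orbits. Pech \cite{pech} computed their quantum cohomology for $k=2$ and found that it is semisimple, in contrast with the even case. For arbitrary $k$, Mihalcea and Shifler \cite{MS} proved a quantum Chevalley formula, and Gonzales, Pech, Perrin and Samokhin \cite{GPPS} proved enumerativity and gave a presentation of the ring. It is natural to ask whether semisimplicity persists. For $k=2$ the relations can be solved with roots of unity, but no such solution is available in general.

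Here we study the solutions without computing them. In \ref{sec:pres} and \ref{sec:qpres} we write the classical and quantum relations as a divisibility of polynomials in one variable. Since we need this particular form of the presentation, we derive it directly from the geometry of lines (see \ref{sec:lines}). In \ref{sec:cusps} we use it to attach a rational curve to each point of the spectrum, and we compute the Zariski tangent space in terms of the cusps of this curve (Theorem~\ref{theo:cusps}).

The rest of the argument is arithmetic. At each point of the spectrum, the Chern roots $x_i$ of the dual tautological bundle and the sums $x_i+x_j$ with $i\neq j$ are algebraic units. It follows that the ratios $x_i/x_j$ have small height (see \ref{sec:heights}). A cusp forces one of these ratios to be very close to $-1$ in \emph{every} complex embedding, whereas the conjugates of a number of small height cannot cluster in this way. In \ref{sec:proof} we deduce that the small quantum cohomology is semisimple whenever
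\[
 n\geq\max\left(2k^4,\,k^5/12\right)
\]
(Theorem~\ref{theo:main}).

This does not settle the whole question. Below this bound we only reduce semisimplicity to the absence of cusps, and we construct no exceptional collection. We return to these points in \ref{sec:dubrovin}.

\section{Classical cohomology}

Fix integers $2\leq k\leq n$ and put $M:=2n+2$. Let $V$ be a complex vector space of dimension $2n+1$ with a skew form $\omega$ of rank $2n$. The odd symplectic Grassmannian $X=\IG(k,2n+1)$ parametrizes the $k$-dimensional isotropic subspaces of $V$. We write $\cS$ for its tautological bundle. The following facts are due to Mihai \cite[\S 4]{mihai}.

\begin{prop}
\label{prop:mihai}
\begin{enumerate}
 \item $X$ is smooth, of codimension $\binom k2$ in $\G(k,V)$.
 \item $X$ is the disjoint union of a copy of $\IG(k-1,2n)$ and of a vector bundle over $\IG(k,2n)$.
 \item Extending $\omega$ to a symplectic form on a space $\overline V\supset V$ of dimension $M$ makes $X$ a Schubert subvariety of $\IG(k,\overline V)$.
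\end{enumerate}
\end{prop}

By adjunction $c_1(X)=(M-k)c_1(\cS^*)$. Counting cells, we see that $\H^*(X,\Z)$ is free of rank
\begin{equation}
\label{eq:rank}
 2^{k-1}\binom n{k-1}+2^k\binom nk=\frac{M-k}{k!}\prod_{j=1}^{k-1}(M-2j).
\end{equation}

\subsection{The Chern polynomial}

Let $x_1,\dots,x_k$ be variables of degree $1$ and $e_1,\dots,e_k$ their elementary symmetric functions. A symmetric polynomial defines a class in $\H^*(X,\Z)$, denoted by the same letter, through $e_i\mapsto c_i(\cS^*)$. Let $q$ be a variable of degree $M-k$.

\begin{nota}
For a polynomial $f(t)$ we write $\bar f(t):=f(-t)$. We set
\[
 F(t):=\prod_{i=1}^k(t-x_i),\qquad E:=\frac{F+\bar F}2,\qquad P:=\frac1{F\bar F}=\prod_{i=1}^k\frac1{x_i^2-t^2},
\]
and we expand $P$ in powers of $t^{-1}$. The coefficient of $y^j$ in a series $f$ is denoted by $[y^j]f$.
\end{nota}

Euclidean division by $F\bar F$ gives
\begin{equation}
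\label{eq:division}
 t^M+qE=r\,F\bar F+\sum_{j=0}^{k-1}\rho_j\,t^{2j}.
\end{equation}
Here $r$ is the polynomial part of $t^MP$. It is even and does not involve $q$. The element $\rho_j$ of $\Z[e_1,\dots,e_k,q]$ has degree $M-2j$. Setting $t=0$, we find
\begin{equation}
\label{eq:rho0}
 \rho_0=F(0)\,\rho_0',\qquad\text{where}\quad \rho_0':=q-r(0)F(0).
\end{equation}
We define the graded ring
\[
 R:=\Q[e_1,\dots,e_k,q]/(\rho_0',\rho_1,\dots,\rho_{k-1}).
\]

\subsection{A presentation of the classical cohomology ring}
\label{sec:pres}

\begin{prop}
\label{prop:pres}
The map $e_i\mapsto c_i(\cS^*)$ induces an isomorphism $R/(q)\cong\H^*(X,\Q)$.
\end{prop}

\begin{proof}
The cohomology of $\IG(k,\overline V)$ is generated by the Chern classes of the tautological bundle \cite[Thm. 1.2]{BKT}, and it surjects onto the cohomology of any Schubert subvariety. So the $e_i$ generate $\H^*(X,\Q)$.

The trivial bundle $\overline V$ on $X$ has a filtration with quotients $\cS$, $\cS^\perp/\cS$ and $\cS^*$. Hence in cohomology $t^M=rF\bar F$, and $r$ is, up to sign, the Chern polynomial of $\cS^\perp/\cS$. Moreover $r(0)F(0)$ is, up to sign, the top Chern class of $\overline V/\cS$. This class vanishes because $\overline V/\cS$ has the trivial quotient $\overline V/V$. So the relations hold at $q=0$.

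At a common zero of these $k$ relations, $F\bar F$ divides $t^M$ by \eqref{eq:division} and \eqref{eq:rho0}, so all the $e_i$ vanish. Thus $R/(q)$ is a complete intersection. Its dimension is the product of the degrees of the relations divided by $k!$, which is the number \eqref{eq:rank}.
\end{proof}

\section{Quantum cohomology}

We write $\star$ for the product of the small quantum cohomology ring $\QH^*(X,\Z)$, which is a free $\Z[q]$-module of finite rank, and we set
\[
 \Sigma:=\operatorname{Spec}\big(\QH^*(X,\C)/(q-1)\big).
\]
By homogeneity all nonzero values of $q$ give isomorphic algebras. So the small quantum cohomology is semisimple for $q\neq0$ exactly when the finite scheme $\Sigma$ is reduced.

\begin{theo}[Semisimplicity]
\label{theo:main}
If $n\geq k^4\,2^{k^5/(12n)}$, then the small quantum cohomology of $\IG(k,2n+1)$ is semisimple for $q\neq0$. In particular this holds when $n\geq\max(2k^4,k^5/12)$.
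\end{theo}

The proof, given in \ref{sec:proof}, relies on a description of $\Sigma$ which is valid for all $2\leq k\leq n$. A point $p\in\Sigma$ assigns complex values to the $e_i=c_i(\cS^*)$, hence turns $F$ and $r$ into complex polynomials. We put
\[
 \gamma_p:\C^*\ra\C^3,\qquad \gamma_p(t)=(u,v,w):=\left(\frac{F(t)}{2t^M},\ \frac{F(-t)}{2t^M},\ 4t^Mr(t)\right).
\]

\begin{theo}[Cusp criterion]
\label{theo:cusps}
The curve $\gamma_p$ lies on the surface $uvw=u+v+1$, and
\[
 \dim\mathrm T_p\Sigma=\frac12\dim\C[t,t^{-1}]/(u',v',w').
\]
In particular, $\Sigma$ is reduced at $p$ if and only if $\gamma_p$ is an immersion.
\end{theo}

\subsection{The invariants of degree one}
\label{sec:lines}

For a symmetric polynomial $a$, let $a[x_i,y]$ and $a[x_i,x_i,y]$ be its first and second divided differences in the $i$-th variable:
\[
 a[x_i,y]:=\frac{a|_{x_i=y}-a}{y-x_i},\qquad a[x_i,x_i,y]:=\frac{a[x_i,y]-\partial a/\partial x_i}{y-x_i}.
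\]
If $\varphi_1,\dots,\varphi_k$ are polynomials in $x_1,\dots,x_k,y$ which the symmetric group permutes in the same way as the $x_i$, we define a symmetric polynomial by
\[
 \Lambda(\varphi_i):=[y^{2n}]\ F(y)\sum_{i=1}^k\varphi_i\prod_{j\neq i}\frac{y+x_j}{x_j-x_i}.
\]

\begin{lem}
\label{lem:lines}
For symmetric polynomials $a$ and $b$, the coefficient of $q$ in the quantum product of their classes is $\Lambda\big(a[x_i,y]\,b[x_i,y]\big)$.
\end{lem}

\begin{proof}
We begin as in \cite[\S 2.1]{pech}. A line in $\G(k,V)$ is given by subspaces $A\subset B$ of dimensions $k-1$ and $k+1$. The scheme $Y$ of lines in $X$ is the zero scheme of the section defined by $\omega$ of the bundle $(A\wedge B)^*$, which has rank $\binom k2+k-1$. This bundle is generated by $\bigwedge^2V^*$, and the $\mathrm{GL}(V)$-orbit of $\omega$ is open. So $Y$ is smooth of the expected dimension $\dim X+M-k-3$.

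Let $\pi:Z\ra Y$ be the universal line and $\mathrm{ev}:Z\ra X$ the evaluation. The moduli space $\overline{\mathcal M}_{0,3}(X,1)$ is then smooth of the expected dimension, and it maps birationally onto $Z\times_YZ\times_YZ$. Hence the coefficient of $q$ in $a\star b$ is
\[
 \mathrm{ev}_*\,\pi^*\big(\pi_*\mathrm{ev}^*a\cdot\pi_*\mathrm{ev}^*b\big).
\]

Let $W\ra X$ be the bundle of all pairs $A\subset\cS\subset B$. It is a fibre product of two projective bundles. On $W$, put $x_1=c_1((\cS/A)^*)$ and $y=c_1((B/\cS)^*)$, and let $x_2,\dots,x_k$ be the Chern roots of $A^*$. The subvariety $Z\subset W$ is the zero scheme of a regular section of $A^*\otimes(B/\cS)^*$, so its class is $\prod_{j\neq1}(y+x_j)$. The Chern roots of $(B/A)^*$ are $x_1$ and $y$, so $\pi^*\pi_*\mathrm{ev}^*a=a[x_1,y]$.

It remains to push forward to $X$. Forgetting $B$ sends a polynomial $f(y)$ to $[y^{2n}]F(y)f(y)$, because $c(V/\cS)^{-1}=c(\cS)$. Forgetting $A$ sends $\varphi_1$ to $\sum_i\varphi_i/\prod_{j\neq i}(x_j-x_i)$. This gives the formula.
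\end{proof}

Let $\Phi:\Z[e_1,\dots,e_k,q]\ra\QH^*(X,\Z)$ be the morphism of $\Z[q]$-algebras sending $e_i$ to $c_i(\cS^*)$.

\begin{lem}
\label{lem:first.order}
For every symmetric polynomial $a$ we have $\Phi(a)\equiv a+q\,\Lambda\big(a[x_i,x_i,y]\big)$ modulo $q^2$.
\end{lem}

\begin{proof}
This is clear for $a=1$. Since $e_l$ has degree one in each variable, the Leibniz rule for divided differences reads
\[
 (e_la)[x_i,x_i,y]=e_l\cdot a[x_i,x_i,y]+e_l[x_i,y]\cdot a[x_i,y].
\]
By Lemma \ref{lem:lines}, the congruence for $a$ therefore implies the congruence for $e_la$.
\end{proof}

\subsection{The quantum relations}
\label{sec:qpres}

\begin{prop}
\label{prop:qpres}
The map $\Phi$ induces an isomorphism $R\cong\QH^*(X,\Q)$.
\end{prop}

\begin{proof}
We will use that for a polynomial $f$ of degree at most $2n$,
\begin{equation}
\label{eq:extract}
 [y^{2n}]\,\frac{f(y)}{t^2-y^2}=t^{-M}\,\frac{f(t)+f(-t)}2.
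\end{equation}
This applies to $F$ and to $F\bar F$, since $k\leq n$.

We first apply Lemma \ref{lem:first.order} to the coefficients of $P$. Decomposing $1/(y^2-t^2)$ into partial fractions gives
\[
 P[x_i,x_i,y]=\frac P{2t(y-t)}\cdot\frac{x_i+t}{x_i-t}+(t\mapsto-t).
\]
Next, the residues of $z\mapsto\frac{z+t}{(z-t)(z+y)F(z)}$ add up to zero, which yields
\[
 \sum_{i=1}^k\frac{x_i+t}{x_i-t}\prod_{j\neq i}\frac{y+x_j}{x_j-x_i}=\frac1{y+t}\left(y-t+2t\,\frac{F(-y)}{F(t)}\right).
\]
Since $1/F+1/\bar F=2EP$, these two identities and \eqref{eq:extract} give
\[
 \Lambda\big(P[x_i,x_i,y]\big)=P\cdot[y^{2n}]\,\frac{F(y)-2E(t)P(t)\,F(y)F(-y)}{t^2-y^2}=-t^{-M}EP.
\]
Therefore
\[
 \Phi\big((t^M+qE)P\big)\equiv t^MP\pmod{q^2}.
\]
By Proposition \ref{prop:pres}, the right-hand side has no negative power of $t$ in $\H^*(X,\Q)$. For $1\leq j\leq k$, the coefficient of $t^{-2j}$ on the left has degree at most $M<2\deg q$, so it vanishes. By \eqref{eq:division}, these $k$ coefficients are obtained from $\rho_{k-1},\dots,\rho_0$ by a triangular matrix with diagonal entries $\pm1$. Hence $\Phi(\rho_j)=0$ for all $j$.

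Now consider $\rho_0'$. We have
\[
 F(0)[x_i,y]=(-1)^k\prod_{j\neq i}x_j,\qquad P[x_i,y]=P\,\frac{x_i+y}{t^2-y^2},\qquad \sum_{i=1}^k\prod_{j\neq i}\frac{x_j}{x_j-x_i}=1.
\]
So \eqref{eq:extract} gives
\[
 \Lambda\big(F(0)[x_i,y]\,P[x_i,y]\big)=P\cdot[y^{2n}]\,\frac{F(y)F(-y)}{t^2-y^2}=t^{-M}.
\]
The polynomials $F(0)$ and $r(0)=[t^{-M}]P$ have degree less than $\deg q$, so $\Phi$ sends them to their classical classes. Their cup product is zero, and Lemma \ref{lem:lines} now shows that their quantum product is $q$. Thus $\Phi(\rho_0')=0$.

We conclude by the argument of Siebert and Tian \cite{ST}. By Proposition \ref{prop:pres} and the graded Nakayama lemma, $R\ra\QH^*(X,\Q)$ is onto, and $R$ is generated over $\Q[q]$ by $\dim\H^*(X,\Q)$ elements. The target is free of that rank, so the map is bijective.
\end{proof}

\begin{lem}
\label{lem:units}
Let $p\in\Sigma$ and let $x_1,\dots,x_k\in\C$ be the roots of $F$, with multiplicities. Then
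\begin{equation}
\label{eq:roots}
 x_i^{2n+1}=(-1)^{k-1}\prod_{j\neq i}(x_i+x_j)\qquad(1\leq i\leq k).
\end{equation}
All the $x_i$, and all the $x_i+x_j$ with $i\neq j$, are units in the ring of algebraic integers. In particular $F$ and $\bar F$ are coprime.
\end{lem}

\begin{proof}
The ring $\QH^*(X,\Z)/(q-1)$ is finite over $\Z$, so the coefficients of $F$ and $r$ are algebraic integers. As $F$ is monic and $r(0)F(0)=1$, the $x_i$ are units. Evaluating $rF\bar F=t^M+E$ at $x_i$ gives $2x_i^M+F(-x_i)=0$. After division by $2x_i$ this is \eqref{eq:roots}, which shows that $x_i+x_j$ divides a unit.
\end{proof}

Equations \eqref{eq:roots} are the ones suggested by the abelian/non-abelian correspondence \cite{BCK}.

\subsection{Tangent spaces and cusps}
\label{sec:cusps}

In counts of rational curves on surfaces, it is a familiar principle that multiplicities come from non-immersed curves. In our situation the corresponding statement can be checked by hand. The tool is the polar derivative
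\[
 g:=MF-tF'.
\]
At any point of $\Sigma$ it has degree $k$ and satisfies $g(0)\neq0$.

\begin{proof}[Proof of Theorem \ref{theo:cusps}]
By Proposition \ref{prop:qpres} and \eqref{eq:rho0}, $\Sigma$ is the scheme of monic polynomials $F$ of degree $k$ such that $F(0)$ is invertible and $F\bar F$ divides $t^M+E$. Dividing $rF\bar F=t^M+E$ by $t^M$ gives $uvw=1+u+v$.

Put $G:=2r\bar F-1$, so that $FG=2t^M+\bar F$. The operator $M-t\frac d{dt}$ kills $t^M$ and commutes with $f\mapsto\bar f$. Applying it to this identity we obtain
\begin{equation}
\label{eq:polar}
 gG-\bar g=tFG'.
\end{equation}

A tangent vector at $p$ is a first order variation $\varphi$ of $F$, with $\deg\varphi<k$, such that $F\bar F$ divides
\[
 2r(\varphi\bar F+\bar\varphi F)-\varphi-\bar\varphi=\varphi G+\bar\varphi\bar G.
\]
This polynomial is even, $F$ and $\bar F$ are coprime, and $\bar G\equiv-1$ modulo $F$. So the condition is equivalent to
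\begin{equation}
\label{eq:tangent}
 \varphi G\equiv\bar\varphi\pmod F.
\end{equation}
If it holds, then \eqref{eq:polar} shows that $F$ divides $\varphi\bar g-\bar\varphi g$. This polynomial is odd, so $\bar F$ divides it too. Its degree is less than $2k$, hence
\[
 \varphi\bar g=\bar\varphi g.
\]

Let $d:=\gcd(g,\bar g)$. It is even, since $\bar d=\pm d$ and $d(0)\neq0$. The solutions of degree less than $k$ of the last equation are the polynomials $\varphi=hg/d$ with $h$ even and $\deg h<\deg d$. For such a $\varphi$, equation \eqref{eq:polar} gives
\[
 \varphi G-\bar\varphi=F\cdot\frac{t\,h\,G'}d.
\]
So \eqref{eq:tangent} holds if and only if $d$ divides $hG'$. In that case $d$ also divides $h\bar G'$, because $d$ and $h$ are even. Thus the condition says that $d/c$ divides $h$, where $c:=\gcd(g,\bar g,G',\bar G')$ is again even. It follows that
\begin{equation}
\label{eq:dimension}
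 \dim\mathrm T_p\Sigma=\tfrac12\deg\gcd(g,\bar g,G',\bar G').
\end{equation}

Finally,
\[
 u'=-\frac g{2t^{M+1}},\qquad v'=-\frac{\bar g}{2t^{M+1}},\qquad G=vw-1,\qquad\bar G=uw-1.
\]
So in $\C[t,t^{-1}]$ we have $(c)=(u',v',uw',vw')$. This ideal equals $(u',v',w')$ because $u$ and $v$ are coprime. Since $c(0)\neq0$, its colength is $\deg c$.
\end{proof}

\begin{rem}
For $k=2$, a common root of $g$ and $\bar g$ forces $x_1+x_2=0$, which Lemma \ref{lem:units} excludes. This recovers the semisimplicity theorem of \cite{pech}.
\end{rem}

A cusp constrains the position of the roots of $F$ as follows.

\begin{lem}
\label{lem:close}
Let $F=\prod_{i=1}^k(t-x_i)$ with $x_i\in\C^*$. If $g$ and $\bar g$ have a common root, there are indices $i\neq j$ such that
\[
 \left|1+\frac{x_i}{x_j}\right|\leq\delta\quad\text{and}\quad\left|1+\frac{x_j}{x_i}\right|\leq\delta,\qquad\text{where}\quad\delta:=\frac{2k}{M-k}.
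\]
\end{lem}

\begin{proof}
Suppose that $g(\xi)=g(-\xi)=0$. Then $\xi\neq0$, and either $F(\xi)=0$ or $\sum_i\xi/(\xi-x_i)=M$. In both cases $|x_i-\xi|\leq k|\xi|/M$ for some $i$. In the same way $|x_j+\xi|\leq k|\xi|/M$ for some $j$, and $j\neq i$ because $k<M$. So $|x_i+x_j|\leq2k|\xi|/M$, while $|x_i|$ and $|x_j|$ are at least $(M-k)|\xi|/M$.
\end{proof}

\subsection{Heights}
\label{sec:heights}

\begin{nota}
Let $K$ be a number field. If a real quantity depends on an embedding $K\hookrightarrow\C$, we denote by $\av{\,\cdot\,}$ its average over all embeddings. Taking norms, we have $\av{\log|z|}\geq0$ for every nonzero algebraic integer $z\in K$, with equality for units. For a unit $z$ we set
\[
 \eta(z):=\av{\big|\log|z|\big|}=2\av{\log\max(1,|z|)},
\]
which is twice its logarithmic Weil height.
\end{nota}

\begin{lem}
\label{lem:height}
Let $p\in\Sigma$ and let $K$ be a number field containing the roots $x_1,\dots,x_k$ of $F$. Then for all $i\neq j$,
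\[
 \eta(x_i/x_j)\leq\frac{2(k-2)\log2}{2n-2k+5}.
\]
\end{lem}

\begin{proof}
Let $\eta_0$ be the largest of the numbers $\eta(x_i/x_j)$. In each embedding put $a_i:=\log|x_i|$, and for $l\neq i$ define $b_{il}\geq0$ by
\[
 \log|x_i+x_l|=\log2+\max(a_i,a_l)-b_{il}.
\]
By Lemma \ref{lem:units}, the quantities $a_i$, $a_l$ and $\log|x_i+x_l|$ have average zero. Hence
\[
 \av{b_{il}}=\log2+\tfrac12\av{|a_i-a_l|}\leq\log2+\tfrac12\eta_0.
\]
Now divide equation \eqref{eq:roots} for $i$ by the same equation for $j$. The factor $x_i+x_j$ cancels, and we get
\[
 (2n+1)(a_i-a_j)=\sum_{l\neq i,j}\big(\max(a_i,a_l)-\max(a_j,a_l)-b_{il}+b_{jl}\big).
\]
Each difference of maxima is at most $|a_i-a_j|$ in absolute value. We take absolute values, average, and choose $i,j$ realizing $\eta_0$. This gives
\[
 (2n+1)\eta_0\leq(k-2)(2\eta_0+2\log2),
\]
which is the claim.
\end{proof}

The next lemma is a quantitative instance of the equidistribution of numbers of small height \cite{bilu}. Its proof uses a Vandermonde determinant, a classical device in the study of algebraic numbers close to $1$ (compare \cite{MW,amoroso}).

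\begin{lem}
\label{lem:vandermonde}
Let $z\neq1$ be a unit of $K$. Suppose that $|z-1|\leq\delta$ in a proportion at least $\theta>0$ of the embeddings. Then for every integer $L\geq2$ with $L\delta\leq1$,
\[
 \theta\log\frac1{L\delta}\leq\frac{\log L}{L-1}+\frac{L+1}6\,\eta(z).
\]
\end{lem}

\begin{proof}
Consider the polynomial
\[
 \Delta(T):=\prod_{m=1}^{L-1}(1-T^m)^{L-m},\qquad D:=\deg\Delta=\frac{L^3-L}6.
\]
All conjugates of a root of unity of order $m$, with $2\leq m<L$, are at distance at least $2\sin(\pi/m)\geq4/m>\delta$ from $1$. So $z$ is not such a root, and $\Delta(z)$ is a nonzero algebraic integer.

On the unit circle $|\Delta(T)|=|\det(T^{ab})_{0\leq a,b<L}|$, which is at most $L^{L/2}$ by Hadamard's inequality. By the maximum principle, in every embedding
\[
 |\Delta(z)|\leq L^{L/2}\max(1,|z|)^D.
\]
In the embeddings where $|z-1|\leq\delta$ we have $|1-z^m|\leq L\delta\max(1,|z|)^m$ for $m<L$, hence
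\[
 |\Delta(z)|\leq(L\delta)^{L(L-1)/2}\max(1,|z|)^D.
\]
Averaging the logarithms, and using $\log(L\delta)\leq0$, we obtain
\[
 0\leq\av{\log|\Delta(z)|}\leq\frac L2\log L+\theta\,\frac{L(L-1)}2\log(L\delta)+\frac D2\,\eta(z).
\]
It remains to divide by $L(L-1)/2$.
\end{proof}

\subsection{Semisimplicity}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Put $C:=2^{k^5/(12n)}\geq1$ and assume that $n\geq Ck^4$. Suppose that $\Sigma$ is not reduced at a point $p$. Let $K$ be a number field containing the roots of the corresponding polynomial $F$.

By \eqref{eq:dimension}, the polynomials $g$ and $\bar g$ have a common factor in $K[t]$. So they have a common root in every embedding of $K$, and Lemma \ref{lem:close} provides a pair $\{i,j\}$ for each embedding. One of the $\binom k2$ pairs occurs in a proportion at least $\theta:=2/(k(k-1))$ of the embeddings. For this pair, set $z:=-x_i/x_j$.

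By Lemma \ref{lem:units}, $z$ is a unit and $z\neq1$. By Lemma \ref{lem:height}, and since $4n\geq2k^2$,
\[
 \eta(z)\leq\frac{2(k-2)\log2}{2n-2k+5}\leq\frac{k\log2}n.
\]
Take $L:=k^2-k+1$, so that $\theta=2/(L-1)$ and $L\leq k^2-1$. With $\delta=2k/(M-k)$ we have $L\delta\leq2k^3/(2k^4+2-k)\leq1$. Lemma \ref{lem:vandermonde} therefore gives
\[
 \log\frac1{L\delta}\leq\frac12\log L+\frac{L^2-1}{12}\,\eta(z)\leq\frac12\log L+\log C.
\]
In other words $1/\delta\leq CL^{3/2}$. Since $L^{3/2}\leq k(k^2-1)$, we get
\[
 n+1-\frac k2=\frac k\delta\leq C(k^4-k^2)\leq n-k^2,
\]
which is absurd. Hence $\Sigma$ is reduced.

Finally, if $n\geq k^5/12$ then $C\leq2$, and the hypothesis $n\geq Ck^4$ follows from $n\geq2k^4$.
\end{proof}

\subsection{Relation to Dubrovin's conjecture}
\label{sec:dubrovin}

Semisimplicity is an open condition, so in the range of Theorem \ref{theo:main} the big quantum cohomology of $X$ is generically semisimple. Dubrovin's conjecture then predicts a full exceptional collection on $X$. Because the small ring is already semisimple, the refinement of Kuznetsov and Smirnov \cite{KS} predicts more: there should be a rectangular Lefschetz collection whose residual category is generated by completely orthogonal exceptional objects. Full exceptional collections have been constructed for $k=2$ \cite{kuznetsov,pech}, for $\IG(3,7)$ \cite{fonarev} and for $\IG(3,9)$ \cite{cattani}. We do not address the categorical side here.

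We know of no pair $(k,n)$ for which $\Sigma$ is non-reduced. By Theorem \ref{theo:cusps}, semisimplicity for all $k\leq n$ is equivalent to the statement that every curve $\gamma_p$ is immersed. Our method does not reach this statement: the height bound of Lemma \ref{lem:height} is only useful when $n$ is large compared with $k$.

\end{document}
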